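# Least area planes are unique outside finitely many hypersurfaces of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskunuzer proved that an open dense set of $C^3$ Jordan curves at infinity bound a unique least area plane in $\mathbb H^3$. We extend this to Lipschitz curves and show that the exceptional curves lie locally on finitely many Lipschitz hypersurfaces. Every Lipschitz curve bounds only finitely many least area planes. Open dense uniqueness fails in the $C^0$ topology. Finiteness fails for a double logarithmic spiral, which bounds a one-parameter family of least area planes.

## 1. Introduction

A *least area plane* is a properly embedded plane in $\mathbb H^3$ whose compact subdisks have least area among disks with the same boundary. (For $C^1$ asymptotic boundaries, properness is automatic [C4].) A surface *spans* a Jordan curve $\Gamma\subset S^2_\infty$ if it is a connected, properly embedded minimal surface with one end and with asymptotic boundary $\Gamma$. It may have any genus.

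### Previous results

Uniqueness holds for convex curves [A1] and star-shaped curves [HL]. For general curves, the best results I know are the following.

* Coskunuzer [C2] proved that the least area plane is unique for an open dense set of $C^3$ curves.
* In [C3] he proved uniqueness for a residual set of $C^0$ curves, and for all but countably many leaves of a foliated annulus. He also gave a curve with two least area planes.
* A *generic* $C^{3,\alpha}$ curve bounds finitely many least area planes [C1], and finitely many minimal surfaces of each genus (Alexakis–Mazzeo [AM]).
* Huang, Lowe and Seppi [HLS] found a quasicircle bounding uncountably many *stable* disks. They record the folklore conjecture that no Jordan curve bounds a one-parameter family of minimal surfaces.

In [C2, §5.3] Coskunuzer asks whether a smooth curve, or any Jordan curve at all, can bound infinitely many least area planes.

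### New results

We use the upper half-space model. Except in Theorem D, we place $\infty$ off the closed curves under consideration. Let $\mathrm{Lip}$ be the Banach space of Lipschitz maps $S^1\to\mathbb R^2$, with $\|\gamma\|=\|\gamma\|_\infty+\|\gamma'\|_\infty$.

A *transversal* for $\gamma$ is an $n\in\mathrm{Lip}$ such that $\det(\gamma',n)$ has one sign and is bounded away from $0$ almost everywhere. Let $\mathcal L\subset\mathrm{Lip}$ be the open set of injective maps that have a transversal. It contains all $C^1$ embeddings. By a partition of unity, it contains the constant speed parametrization of every Jordan curve that is locally a Lipschitz graph, with any Lipschitz constant.

Call $\gamma\in\mathcal L$ *regular* if it bounds exactly one least area plane, and this plane has no nonzero bounded Jacobi field. Let $E\subset \mathcal L$ be the set of curves that are not regular.

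**Theorem A.** *Let $\gamma_0\in\mathcal L$, let $n$ be a transversal for $\gamma_0$, and let $Y$ be a closed complement of $\mathbb Rn$ in $\mathrm{Lip}$.*

1. *$E$ is closed in $\mathcal L$.*
2. *There are $\varepsilon>0$ and finitely many Lipschitz functions $f_1,\dots,f_k:Y\to\mathbb R$ such that, for $|t|<\varepsilon$ and $w\in Y$ with $\|w\|<\varepsilon$,*
$$\gamma_0+tn+w\in E\quad\Longrightarrow\quad t\in\{f_1(w),\dots,f_k(w)\}.$$
3. *If $\gamma_0$ bounds more than one least area plane, then so does $\gamma_0+f(w)n+w$ for all small $w\in Y$, for some Lipschitz function $f$ with $f(0)=0$.*

Part 3 shows that codimension one is optimal.

**Corollary.** *Regular curves are open and dense in $\mathcal L$, and in the space of $C^k$ embeddings for each $1\le k\le\infty$. A $C^1$ path $[0,1]\to\mathcal L$ whose velocity is always a transversal meets $E$ only finitely many times.*

The case $k=3$ contains the main theorem of [C2]. The second sentence improves "countably many" in [C3] to "finitely many" for smooth foliations of a closed annulus.

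**Theorem B.** *Every $\gamma\in\mathcal L$ is spanned by only finitely many stable surfaces, and their number is locally bounded on $\mathcal L$. In particular, it bounds only finitely many least area planes.*

**Theorem C.** *Smooth curves bounding at least two least area planes are $C^0$-dense among all Jordan curves. Thus the residual set of [C3] has empty interior.*

The related result of [Ha] produces minimal surfaces of different genera, rather than two least area planes.

**Theorem D.** *For all large $a$, the Jordan curve*
$$\Gamma^a=\{\pm e^{(1+ia)t}:t\in\mathbb R\}\cup\{0,\infty\}$$
*bounds a one-parameter family of pairwise disjoint least area planes, which foliate an open subset of $\mathbb H^3$.*

The curve $\Gamma^a$ is the image of a round circle under the bi-Lipschitz homeomorphism $\xi\mapsto\xi|\xi|^{ia}$ of the sphere. So Theorem B does not extend to bi-Lipschitz curves. Theorems B and D answer Coskunuzer's questions, and Theorem D disproves the folklore conjecture.

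The finiteness proof adapts Tomi's argument for the classical Plateau problem [T]. The use of ordered planes comes from [C2, C3]. Other borrowed ideas are credited where they appear.

## 2. Standard facts

Write points of $\mathbb H^3$ as $(\xi,z)$, with $\xi=(x,y)\in\mathbb R^2=\mathbb C$ and $z>0$. Put $o=(0,0,1)$. To *normalize at* $p=(\xi,z)$ is to apply the isometry $q\mapsto(q-(\xi,0))/z$, which sends $p$ to $o$.

The symbols $\langle\cdot,\cdot\rangle$ and $\operatorname{dist}$ are Euclidean. If $\nu$ is the Euclidean unit normal of a surface, then $N=z\nu$ is its hyperbolic unit normal.

The Jacobi operator of a minimal surface is $J=\Delta+|A|^2-2$. A *Jacobi field* is a solution of $J\phi=0$. A *subsolution* is a function $\phi\in H^1_{\rm loc}$ with $J\phi\ge0$ weakly. Normal components of Killing fields are Jacobi fields. On a connected surface, a nonnegative Jacobi field is positive or identically zero.

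We use standard elliptic theory and the following facts.

**(F1)** Every Jordan curve bounds a least area plane ([A2]; see [HLS, Theorem 3.1] for a complete proof).

**(F2)** Least area planes bounded by disjoint Jordan curves are disjoint [C3, Lemma 3.1].

**(F3)** A properly embedded minimal surface lies in the convex hull of its asymptotic boundary $\Gamma$ [A1]. In particular, its points satisfy
$$\operatorname{dist}(\xi,\Gamma)\le z.\tag{1}$$

**(F4)** Complete two-sided stable minimal surfaces satisfy $|A|\le\Lambda_0$, for a universal constant $\Lambda_0$ [Sc]. A complete two-sided minimal surface in $\mathbb H^3$ is stable if and only if it has a positive Jacobi field [FS].

Put $\Lambda=\Lambda_0+1$. A *$\Lambda$-surface* is a complete, connected, two-sided immersed minimal surface with $|A|\le\Lambda$.

**(F5)** Pointed $\Lambda$-surfaces with base points in a compact set subconverge smoothly to a pointed $\Lambda$-surface. Properly embedded $\Lambda$-surfaces with uniform local area bounds subconverge smoothly, with locally finite multiplicity, to a properly embedded minimal surface.

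The first lemma is the familiar argument for star-shaped curves (compare [HL]). For $a\in\mathbb R$, consider the isometric flow
$$T_\tau(\xi,z)=(e^{(1+ia)\tau}\xi,\;e^\tau z).$$

**Lemma 1.** *Suppose a Jordan curve $\Gamma\subset\mathbb C\setminus\{0\}$ meets each orbit in $\mathbb C\setminus\{0\}$ exactly once. Then it bounds exactly one least area plane $P$. This plane meets each orbit in $\mathbb H^3$ exactly once, transversally.*

*Proof.* Take $P$ from (F1). The planes $T_\tau P$ are disjoint by (F2), so the Jacobi field of the flow does not change sign on $P$. By (F3), $P$ lies in a Euclidean shell $0<r_1\le|p|\le r_2$. Hence $P$ is not invariant, and the Jacobi field never vanishes.

Projection along orbits from $P$ to the unit hemisphere is then an injective proper local diffeomorphism, so it is onto. Any other least area plane bounded by $\Gamma$ misses $T_\tau P$ for all $\tau\neq0$, and so equals $P$. ∎

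## 3. Entire Lipschitz graphs

Blow-ups of curves in $\mathcal L$ are entire Lipschitz graphs. We first show that the Plateau problem for such a graph has a unique, nondegenerate solution. The next lemma uses the cutoff argument of [BCN].

**Lemma 2.** *Let $M(x,z)$ be a bounded, symmetric, uniformly positive definite matrix on $\{z>0\}$. Suppose $v\in H^1_{\rm loc}$ satisfies $\operatorname{div}(z^{-2}MDv)\ge0$ and $v\le Cz$. Then $v\le0$.*

*Proof.* For $\epsilon>0$, the function $v_\epsilon=(v-\epsilon)_+$ vanishes where $z<\epsilon/C$. So for any $\chi\in C_c^\infty(\mathbb R^2)$ we may test with $\chi^2v_\epsilon$. This gives
$$\int z^{-2}\chi^2|Dv_\epsilon|^2\le C'\int z^{-2}v_\epsilon^2|D\chi|^2\le C''\int|D\chi|^2 .$$
Logarithmic cutoffs $\chi\to1$ make the right side tend to $0$. Thus $v_\epsilon$ is constant, and hence zero. ∎

**Proposition 3.** *Let $G=\{y=g(x)\}$, where $g:\mathbb R\to\mathbb R$ is $L$-Lipschitz, and let $\mathcal N(G)=\{(\xi,z):\operatorname{dist}(\xi,G)\le z\}$.*

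1. *There is exactly one $\Lambda$-surface $S_G$ in $\mathcal N(G)$. It is an entire graph $y=u(x,z)$, with $\nu_y\ge c(L)>0$.*
2. *Every bounded nonnegative subsolution on $S_G$ is zero.*

*Proof.* On $\mathcal N(G)$ we have $|y-g(x)|\le(1+L)z$.

*Step 1: a $\Lambda$-surface in $\mathcal N(G)$ with $\nu_y\ge0$ is an entire graph with $\nu_y\ge c(L)$.*

Suppose there is no such lower bound. Normalize at points where $\nu_y\to0$ and pass to a limit. We obtain an $L$-Lipschitz graph $G'$ and a $\Lambda$-surface in $\mathcal N(G')$ on which the Jacobi field $\nu_y/z\ge0$ has a zero. Then $\nu_y\equiv0$. By completeness the surface contains a whole line in the $y$-direction, which is impossible in $\mathcal N(G')$.

The lower bound and completeness make the projection to the hyperbolic $(x,z)$-half-plane a covering. It is therefore a diffeomorphism.

*Step 2: there is at most one such graph.*

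Such a graph has bounded gradient and solves
$$\operatorname{div}\Big(z^{-2}Du\big/\sqrt{1+|Du|^2}\Big)=0.$$
The difference of two solutions, taken in either order, satisfies the hypotheses of Lemma 2.

*Step 3: existence.*

Assume $g(0)=0$, and put $\kappa=2L+2$. For $R>1$, define
$$D_R=\{|x|<R,\ \ g(x)+1/R<y<2\kappa R\},\qquad c_R=(0,\kappa R).$$
For $|x|\le R$ and $0<\lambda<1$ we have $g(\lambda x)-\lambda g(x)\le2(1-\lambda)LR$. Hence contraction by $\lambda$ about $c_R$ maps $\overline{D_R}$ into $D_R$.

Lemma 1, with $a=0$ and origin $c_R$, gives a least area plane $P_R$ bounded by $\partial D_R$. Its dilates $P_R^\lambda$ about $c_R$ foliate $\mathbb H^3$, and $\langle\nu,c_R-p\rangle>0$ on $P_R$.

The ray from $c_R$ through $o$ meets $P_R$ at a point $(0,(1-\mu)\kappa R,\mu)$. By (1),
$$|1-\mu|\,\kappa R\le(1+L)(\mu+1/R).$$
So these points stay in a compact subset of $\mathbb H^3$ as $R\to\infty$. A pointed limit of the $P_R$ lies in $\mathcal N(G)$ and has $\nu_y\ge0$. By Step 1 it is a graph $S_G=\{y=u(x,z)\}$.

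*Step 4: uniqueness.*

Let $S\subset\mathcal N(G)$ be any $\Lambda$-surface, and let $K$ be its closure in $\mathbb H^3$. By (F5), $K$ is a union of $\Lambda$-surfaces.

We claim that $K$ misses $P_R^\lambda$ for $0<\lambda\le1$. Since $\overline{D_R}$ misses $G$, all the intersections $K\cap P_R^\lambda$ lie in one compact subset of $\mathbb H^3$, and they are empty for small $\lambda$. If the claim fails, take the least $\lambda$ for which the intersection is nonempty. Then $K$ lies on one side of $P_R^\lambda$. By the strong maximum principle, $K\cap P_R^\lambda$ is open in $P_R^\lambda$. It is also compact and nonempty, a contradiction.

Suppose $q\in S$ lies in $\{y>u\}$. For large $R$ in our sequence, the ray from $c_R$ through $q$ meets $P_R$ beyond $q$. Then $q\in P_R^\lambda$ for some $\lambda<1$, contrary to the claim. So $S\subset\{y\le u\}$.

The same construction from below yields the same graph, by Step 2, and gives $S\subset\{y\ge u\}$. By completeness, $S=S_G$.

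*Step 5: subsolutions.*

Let $\phi\ge0$ be a bounded subsolution, and put $\psi=\nu_y/z$. Then $v=\phi/\psi$ satisfies $v\le Cz$ and $\operatorname{div}_{S_G}(\psi^2\nabla v)\ge0$. The Dirichlet integral is conformally invariant, and $\nu_y\ge c(L)$. So in the coordinates $(x,z)$ this inequality has the form in Lemma 2. Hence $\phi=0$. ∎

## 4. Surfaces spanning nearby curves

Fix $\gamma_0\in\mathcal L$ and a transversal $n$. Write $\Gamma_\eta$ for the image of $\gamma_0+\eta$.

There are $\varepsilon_0,r_0,C_0>0$ such that, for $\|\eta\|\le\varepsilon_0$, the map
$$\Phi_\eta(\theta,r)=\gamma_0(\theta)+\eta(\theta)+rn(\theta)$$
is a $C_0$-bi-Lipschitz embedding of $S^1\times[-r_0,r_0]$. Indeed, near any $\theta_0$ the map $\gamma_0(\theta)+rn(\theta_0)$ is bi-Lipschitz, and $\Phi_\eta$ differs from it by a map with small Lipschitz constant. The global statement follows from compactness and the injectivity of $\gamma_0$.

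We use $(\theta,r)$ as coordinates near $\Gamma_\eta$. Replacing $n$ by $-n$ if necessary, we take $r>0$ on the outside.

For small $\eta,\eta'$ and $t$,
$$t>C_0\|\eta'\|\quad\Longrightarrow\quad \Gamma_{\eta+tn+\eta'}\ \text{strictly encloses}\ \Gamma_\eta. \tag{2}$$
To see this, note that $\Gamma_{\eta+tn}$ encloses $\Gamma_\eta$ at distance at least $t/C_0$. The linear homotopy that adds $\eta'$ therefore never meets $\Gamma_\eta$.

Let $\mathcal M(\eta)$ be the set of surfaces that span $\Gamma_\eta$ and have $|A|\le\Lambda$. Each $\Sigma\in\mathcal M(\eta)$ is bounded in $\mathbb R^3$ by (F3), and separates $\mathbb H^3$ into two components. Call the bounded one $W(\Sigma)$, and let $\nu$ point out of it.

**Blow-ups.** Let $\Sigma_k\in\mathcal M(\eta_k)$ with $\|\eta_k\|\le\varepsilon_0$. Let $p_k=(\xi_k,z_k)$ satisfy $z_k\to0$ and $\operatorname{dist}(\xi_k,\Gamma_{\eta_k})=O(z_k)$. Normalize at $p_k$.

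Along a subsequence, $\theta(\xi_k)\to\theta_\infty$, and the normalized curves converge to an entire $L$-Lipschitz graph $G$. Here the $y$-axis is taken parallel to $n(\theta_\infty)$, and $L$ does not depend on the sequence. By (1) and Proposition 3, every pointed limit of the normalized surfaces is $S_G$.

**Lemma 4.** *There are $\delta,c>0$ such that the following hold whenever $\|\eta\|\le\varepsilon_0$ and $\Sigma\in\mathcal M(\eta)$.*

1. *$\Sigma\cap\{z<\delta\}$ is a graph $r=\varrho(\theta,z)$ over $S^1\times(0,\delta)$, on which $\langle\nu,n(\theta)\rangle\ge c$. The functions $\varrho$ are uniformly Lipschitz.*
2. *A bounded, continuous, nonnegative subsolution that vanishes on the compact set $\Sigma\cap\{z\ge\delta\}$ is zero.*

*Moreover, every blow-up converges smoothly to $S_G$ with multiplicity one.*

*Proof.* (1) Blow-up and Proposition 3(1) give $|\langle\nu,n(\theta)\rangle|\ge c$ on $\{z<\delta\}$, for uniform $c$ and $\delta$. So the continuous map
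$$(\theta,z):\Sigma\cap\{z<\delta\}\to S^1\times(0,\delta)$$
is locally injective. By invariance of domain it is a local homeomorphism. It is proper, hence a finite covering.

The sheets are ordered by $r$, so the covering is trivial. Each sheet is an end of $\Sigma$, so there is exactly one. The side $r>\varrho$ is the outside, which fixes the sign of $\langle\nu,n\rangle$. Uniform transversality gives the Lipschitz bound.

Each segment $\{\theta=\text{const},\ z=\text{const}<\delta\}$ meets $\Sigma$ exactly once, at a point with $|r|\le C_0z$. This shows that blow-ups have multiplicity one.

(2) Suppose no $\delta$ works. Then there are surfaces $\Sigma_k$ and subsolutions $\phi_k\geq 0$ with $\sup\phi_k=1$ that vanish on $\{z\ge1/k\}$. Blow up at points where $\phi_k>1/2$.

Caccioppoli's inequality bounds $\phi_k$ in $H^1_{\rm loc}$. The local maximum estimate bounds its $L^2$ norm on the unit disk about the base point from below. A subsequence therefore converges to a nonzero, bounded, nonnegative subsolution on $S_G$. This contradicts Proposition 3(2). ∎

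**Lemma 5.** *Let $P,P'$ be least area planes bounded by $\Gamma_\eta,\Gamma_{\eta'}$. If $\Gamma_{\eta'}$ strictly encloses $\Gamma_\eta$, then $P\cup W(P)\subset W(P')$.*

*Proof.* By Lemma 4(1), the end of $P$ lies in $W(P')$. By (F2), all of $P$ does. The connected unbounded set $\mathbb H^3\setminus W(P')$ then misses $P$, and so it misses $W(P)$. ∎

We next extend perturbations of the curve to $\mathbb H^3$. Put
$$\tilde\eta(\Phi_0(\theta,r))=(1-|r|/r_0)\,\eta(\theta),$$
and $\tilde\eta=0$ elsewhere in $\mathbb R^2$. Define the horizontal vector field
$$V_\eta(\xi,z)=\chi(z)\,(\tilde\eta*\omega_z)(\xi).$$
Here $\omega_z$ is a standard mollifier at scale $z$, and $\chi$ is a smooth cutoff equal to $1$ for $z\le\delta/4$ and to $0$ for $z\ge\delta/2$. The field $V_\eta$ is linear in $\eta$, has boundary values $\tilde\eta$, and satisfies
$$|V_\eta|\le C\|\eta\|,\qquad |D^jV_\eta|\le C_jz^{1-j}\|\eta\|\quad(j\ge1).\tag{3}$$

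Every $\Sigma\in\mathcal M(0)$ has bounded geometry. Fix $\alpha\in(0,1)$, and let $C^{j,\alpha}(\Sigma)$ be the space of functions with bounded Hölder norm in the induced hyperbolic metric. For small $u\in C^{2,\alpha}(\Sigma)$ and small $\eta$, the Euclidean sum
$$F_{u,\eta}(p)=p+V_\eta(p)+u(p)N(p)$$
defines a proper immersion $\Sigma\to\mathbb H^3$.

**Lemma 6.** *Let $\eta_k\to0$ in $\mathrm{Lip}$ and $\Sigma_k\in\mathcal M(\eta_k)$. Then a subsequence converges smoothly on compact sets, with multiplicity one, to some $\Sigma\in\mathcal M(0)$. For large $k$,*
$$\Sigma_k=F_{u_k,\eta_k}(\Sigma),\qquad u_k\to0\ \text{ in }C^{2,\alpha}(\Sigma).$$
*If the $\Sigma_k$ are stable, or are least area planes, then the same holds for $\Sigma$.*

*Proof.* On a minimal surface, $\Delta(-\log z)\ge1$. So the area of $\Sigma_k\cap\{z\ge z_0\}$ is at most the length of its boundary. For each fixed $z_0<\delta$, Lemma 4(1) bounds this length. Thus (F5) gives a properly embedded limit $\Sigma$.

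In $\{z<\delta\}$ the limit is a single graph, of multiplicity one. Every component reaches this region, since $\mathbb H^3$ contains no closed minimal surface. So $\Sigma$ is connected, has multiplicity one, spans $\Gamma_0$, and is diffeomorphic to $\Sigma_k$ for large $k$.

Stability passes to the limit. So does the least area property: a better competitor for a subdisk of $\Sigma$, with a thin annulus attached, would be a better competitor for a subdisk of $\Sigma_k$.

For the global graph statement, put $\Psi_k=\mathrm{id}+V_{\eta_k}$ and take any points $p_k\in\Sigma$. Normalize $\Sigma$ at $p_k$, and normalize $\Sigma_k$ at $\Psi_k(p_k)$. In these normalizations, (3) shows that $\Psi_k$ tends to the identity. The convergence is smooth in $\mathbb H^3$ and locally uniform up to $z=0$.

Along a subsequence, the two normalized surfaces have the same smooth, multiplicity one limit. If $p_k$ stays in a compact set, this was just proved. If $z(p_k)\to0$, the two normalized curves have the same limit $G$, because $\Psi_k(\Gamma_0)=\Gamma_{\eta_k}$. Both surfaces then tend to $S_G$, by Lemma 4.

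Let $u_k(p)$ be the number of least absolute value with $\Psi_k(p)+u_k(p)N(p)\in\Sigma_k$. Since the points $p_k$ were arbitrary, $u_k$ is well defined and smooth for large $k$, and it tends to $0$ uniformly with all derivatives. The proper local diffeomorphism $F_{u_k,\eta_k}:\Sigma\to\Sigma_k$ is onto. ∎

Multiplicity one of the blow-ups also shows that each $\Sigma\in\mathcal M(0)$ has an embedded normal neighbourhood of fixed hyperbolic width. Hence $F_{u,0}$ is an embedding for small $u$.

## 5. A local model and the proof of Theorem B

In the next three statements, $\Sigma\in\mathcal M(0)$ is stable.

**Lemma 7.** *A Jacobi field on $\Sigma$ that is bounded above or bounded below, and that vanishes at some point, is zero.*

*Proof.* Say $\phi$ is bounded above and $\phi(p)=0$. Let $\psi$ be a positive Jacobi field. Put
$$K=(\Sigma\cap\{z\ge\delta\})\cup\{p\},\qquad b=\max_K\phi/\psi\ge0.$$
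Lemma 4(2), applied to $(\phi-b\psi)_+$, gives $\phi\le b\psi$. Equality holds somewhere in $K$, so $\phi=b\psi$. Evaluating at $p$ gives $b=0$. ∎

**Lemma 8.** *The operator $J:C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ is Fredholm of index $0$.*

*Proof.* We claim that for each $\lambda\ge0$ there are a compact set $K$ and a constant $C$ with
$$\|\phi\|_{2,\alpha}\le C\big(\|(J-\lambda)\phi\|_{0,\alpha}+\sup_K|\phi|\big).$$
If not, Schauder estimates give functions $\phi_k$ with $\sup|\phi_k|=1$, such that $(J-\lambda)\phi_k\to0$ in $C^{0,\alpha}$ and $\phi_k\to0$ locally uniformly.

Blow up at points where $|\phi_k|>1/2$. We obtain a bounded solution $\phi\ne0$ of $J\phi=\lambda\phi$ on some $S_G$. Then $|\phi|$ is a subsolution, contradicting Proposition 3(2).

The estimate shows that $J-\lambda$ has closed range and finite-dimensional kernel for every $\lambda\geq0$. Its index is therefore independent of $\lambda$. For $\lambda\ge\Lambda^2$, the zeroth order coefficient is at most $-2$, and the operator is invertible by the maximum principle and Schauder theory. ∎

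Choose $p_0\in\Sigma$ with $z(p_0)\ge\delta$. All the fields $V_\eta$ vanish at $p_0$. Write $\eta=tn+w$ with $w\in Y$, and let $H(u,t,w)$ be the mean curvature of $F_{u,tn+w}$.

**Proposition 9.** *Near the origin, the solutions of $H(u,t,w)=0$ are exactly*
$$u=U(s,w),\qquad t=h(s,w),$$
*where $s=u(p_0)$ and the maps $U,h$ are real analytic. The corresponding surface has a nonzero bounded Jacobi field if and only if $\partial_sh(s,w)=0$.*

*Proof.* Work in charts of uniform size on $\Sigma$. The mean curvature of $F$ is a fixed analytic function of $z(F)/z$, $\partial F/z$ and $\partial^2F/z$. By (3), these are continuous affine functions of $(u,\eta)$ with values in $C^{0,\alpha}$, uniformly over the charts. At the origin their values lie in a compact subset of the domain of analyticity. Hence $H$ is real analytic, with values in $C^{0,\alpha}(\Sigma)$.

With the appropriate sign convention, the variation formula for mean curvature gives
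$$DH_0(\dot u,\dot t,0)=J(\dot u+\dot t\beta),\qquad \beta=z^{-1}\langle V_n,\nu\rangle .$$
On the end of $\Sigma$ we have $V_n=n(\theta)+O(z)$. By Lemma 4(1), $\beta\to+\infty$ as $z\to0$.

Consider the operator
$$(\dot u,\dot t)\mapsto\big(J(\dot u+\dot t\beta),\ \dot u(p_0)\big).$$
It has index $0$, by Lemma 8. If $(\dot u,\dot t)$ is in its kernel, then $\dot u+\dot t\beta$ is a Jacobi field that is bounded on one side and vanishes at $p_0$. By Lemma 7 it is zero. Since $\beta$ is unbounded, $\dot t=0$ and $\dot u=0$.

So $\Theta(u,t,w)=(H,u(p_0),w)$ is a local analytic diffeomorphism. Define $U$ and $h$ by $(U,h,w)=\Theta^{-1}(0,s,w)$.

At a nearby solution, $D_uH(\dot u)=J'(b\dot u)$. Here $J'$ is the Jacobi operator of that solution, and $b$ is the normal component of $N$ along it. Both $b$ and $1/b$ lie in $C^{2,\alpha}$. So bounded Jacobi fields correspond to elements of $\ker D_uH$. The kernel of $D_{(u,t)}H$ is spanned by $(\partial_sU,\partial_sh)$. Hence $\ker D_uH\neq0$ exactly when $\partial_sh=0$. ∎

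**Proof of Theorem B.** Let $\mathcal S$ be the set of stable surfaces spanning $\Gamma_0$. Give it the Hausdorff metric on Euclidean closures. By Lemma 6, $\mathcal S$ is compact, and the Euclidean volume of $W(\Sigma)$ is continuous on $\mathcal S$.

If $\Sigma$ is not isolated in $\mathcal S$, then by Lemma 6 the zeros of $h(\cdot,0)$ accumulate at $0$. By analyticity, $h(\cdot,0)\equiv0$.

Conversely, suppose $h(\cdot,0)\equiv0$. For small $s$, the surface $\Sigma^s=F_{U(s,0),0}(\Sigma)$ lies in $\mathcal M(0)$. Its normal velocity $\phi_s$ is a bounded Jacobi field. Since $\phi_0(p_0)=1$, Lemma 7 gives $\phi_0>0$.

For small $s$, it follows that $\phi_s>0$ on $\Sigma^s\cap\{z\ge\delta\}$. Lemma 4(2), applied to $(-\phi_s)_+$, gives $\phi_s\ge0$ everywhere. Hence $\phi_s>0$. So the surfaces $\Sigma^s$ are stable and non-isolated, and the volume of $W(\Sigma^s)$ strictly increases with $s$.

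The non-isolated points of $\mathcal S$ thus form a compact set on which volume has no maximum. This set must be empty. Therefore $\mathcal S=\{\Sigma_1,\dots,\Sigma_l\}$ is finite, and the function $h_i(\cdot,0)$ belonging to $\Sigma_i$ vanishes at $0$ to a finite order $m_i\ge1$.

Choose $s_0>0$ so small that $\partial_s^{m_i}h_i\ne0$ for $|s|\le s_0$ and small $w$. By Lemma 6, if $t$ and $w$ are small, every stable surface spanning $\Gamma_{tn+w}$ comes from a solution of $h_i(s,w)=t$ with $|s|<s_0$, for some $i$. By Rolle's theorem, there are at most $m_1+\dots+m_l$ such solutions. ∎

## 6. Proof of Theorem A

Keep the notation above, and let $p_i$ be the base point chosen on $\Sigma_i$. Shrink $s_0$ so that the segment
$$I_i=\{p_i+\sigma N(p_i):|\sigma|\le s_0\}$$
meets $\Sigma_i$ only at $p_i$. We may also assume that all derivatives of $h_i$ of order at most $m_i+1$ are bounded for $|s|\le s_0$ and small $w$.

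Choose a finite set $Q\subset\mathbb H^3\setminus\bigcup_i\Sigma_i$ such that the sets $Q_i=Q\cap W(\Sigma_i)$ are pairwise distinct.

A *plane at $(t,w)$* will mean a least area plane bounded by $\Gamma_{tn+w}$. By Lemma 6, there is $\varepsilon>0$ with the following property. If $|t|,\|w\|<\varepsilon$, then each plane $P$ at $(t,w)$ has a *type* $i$ and a *height* $s\in(-s_0,s_0)$ such that:

* $P$ is the surface with parameters $(s,w)$ in the local model of $\Sigma_i$, so that $t=h_i(s,w)$;
* $P$ misses $Q$, and $Q\cap W(P)=Q_i$;
* $I_i\cap W(P)$ is the part of $I_i$ where $\sigma<s$.

By (2) and Lemma 5, if $P$ is a plane at $(t,w)$ and $P'$ is a plane at $(t',w')$, then
$$t'-t>C_0\|w-w'\|\quad\Longrightarrow\quad P\cup W(P)\subset W(P').\tag{4}$$
In that case, if $P$ and $P'$ have the same type, then $P'$ has the larger height.

### Part 1

Suppose $\gamma_0$ is regular, with least area plane $\Sigma_1$. Then $m_1=1$, by Proposition 9. Limits of least area planes are least area planes, so after shrinking $\varepsilon$ every plane has type $1$. Since $\partial_sh_1\ne0$, the plane at $(t,w)$ is unique and has no nonzero bounded Jacobi field. Thus the regular curves form an open set.

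### Part 2

We cover the parameters $(t,w)$ of curves in $E$ by finitely many sets, on each of which
$$|t-t'|\le C\|w-w'\|.\tag{5}$$
By McShane's extension theorem, each such set lies in the graph of a Lipschitz function on $Y$.

*Planes of different types.* For $q\in Q$, let $E_q$ be the set of $(t,w)$ at which one plane encloses $q$ and another does not. If two planes at $(t,w)$ have different types, then $(t,w)$ lies in some $E_q$. By (4), each $E_q$ satisfies (5) with $C=C_0$.

*Planes of one type.* At every other parameter of $E$, there are planes of one type $i$ with heights $s_1\le s_2$, and there is $\sigma\in[s_1,s_2]$ with $\partial_sh_i(\sigma,w)=0$. If there are two planes, this follows from Rolle's theorem. If there is only one, it follows from Proposition 9, with $s_1=s_2$.

Write $h=h_i$ and $m=m_i$, so that $m\ge2$. Choose signs $e_2,\dots,e_m\in\{\pm1\}$ with
$$e_j\,\partial_s^jh(\sigma,w)\ge0\qquad(2\le j\le m).$$
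Let $E_{i,e}$ be the set of parameters that admit such data with the given type $i$ and signs $e$. There are finitely many of these sets. We prove (5) for each.

Take $(t,w),(t',w')\in E_{i,e}$, with data $s_1\le\sigma\le s_2$ and $s_1'\le\sigma'\le s_2'$. Put $d=\|w-w'\|$. We may assume $t'-t>C_0d$. Then (4) gives
$$\sigma\le s_2<s_1'\le\sigma'.$$

**Claim.** The function $g=h(\cdot,w)$ satisfies $|g'|\le Cd$ on $[\sigma,\sigma']$.

This is a quantitative form of Thom's lemma from real algebraic geometry. The derivatives of $h$ are Lipschitz in $w$. So at both endpoints $\sigma$ and $\sigma'$ we have
$$|g'|\le Cd,\qquad e_jg^{(j)}\ge-Cd\quad(2\le j\le m).$$
Also $e_mg^{(m)}>0$ on the whole interval.

Suppose that $e_{j+1}g^{(j+1)}\ge-Cd$ on the whole interval. Then $g^{(j)}(s)+e_{j+1}Cd\,s$ is monotone. So $g^{(j)}$ stays within $C'd$ of the interval between its two endpoint values. For $j\ge2$, this gives $e_jg^{(j)}\ge-C''d$ on the whole interval. For $j=1$, it gives $|g'|\le C''d$. Descending induction on $j$ proves the claim.

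Now take any $t''$ with $t<t''<t'-C_0d$, and any plane at $(t'',w)$. By (4), it lies between the planes of type $i$ with heights $s_2$ and $s_1'$. So it encloses exactly the points $Q_i$ of $Q$. It therefore has type $i$, and its height $s''$ lies in $(s_2,s_1')$. By the claim,
$$t''-t=g(s'')-g(s_2)\le2s_0Cd.$$
Letting $t''\to t'-C_0d$ proves (5).

### Part 3

Choose $q\in Q$ that is enclosed by one plane at $(0,0)$ and not by another. Fix a small $w$. Consider the set of $t\in(-\varepsilon,\varepsilon)$ for which some plane at $(t,w)$ encloses $q$, and the set for which some plane does not.

These two sets cover the interval, by (F1). Both are nonempty, by (4). Both are relatively closed, by Lemma 6 applied at $\Gamma_{tn+w}$, because no plane passes through $q$. So they intersect.

Thus $E_q$ contains a point $(f(w),w)$ for every small $w$. By (5), $f$ is Lipschitz and $f(0)=0$. ∎

**Proof of the Corollary.** Openness follows from Part 1. A uniform approximation of a transversal is a transversal, so we may take $n$ smooth. By Part 2, $\gamma_0+tn$ is regular for all small $t\ne0$. This gives density.

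For a path, apply Part 2 at any of its points, with $n$ the velocity there. Near that point the path has the form $w=w(t)$, where $w$ is $C^1$ and $w'(0)=0$. A short piece of the path therefore meets each graph $t=f_j(w)$ at most once. Compactness of $[0,1]$ finishes the proof. ∎

## 7. Proof of Theorem C

We use catenoids as barriers, in the spirit of the examples in [A2, HLS].

Smooth Jordan curves are $C^0$-dense. So it suffices to perturb a smooth curve $\Gamma_0$ that meets an arbitrarily small round disk $B$ in a diameter. Let $\mathcal C$ be the set of images of $\Gamma_0$ under diffeomorphisms compactly supported in the interior of $B$.

Suppose, for a contradiction, that each $\Gamma\in\mathcal C$ bounds exactly one least area plane $P(\Gamma)$. By Lemma 6, $P(\Gamma)$ then varies continuously along smooth paths in $\mathcal C$.

*The configuration.* Inside a smaller concentric open disk $B'$, draw the boundaries $c^+,c^-$ of two squares, crossing orthogonally at exactly two points $q^+,q^-$.

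A spherical catenoid [dCD] is a properly embedded minimal annulus of revolution, bounded by two disjoint round circles. Move one by an isometry so that its circles bound two tiny disjoint disks near $q^+$. We take these disks centred on $c^+$ and lying on opposite sides of $c^-$. Call this catenoid $C^+$.

Let $a^+$ be the long arc of $c^+$ joining the two disks. Let $K^+$ be the union of $a^+$ and the two closed disks. Define $C^-$, $a^-$ and $K^-$ in the same way, with the signs exchanged.

The sets $K^+$ and $K^-$ have disjoint neighbourhoods that are topological disks. So some $\Gamma\in\mathcal C$ separates $K^+$ from $K^-$.

*The plane $P(\Gamma)$ misses both catenoids.* Push $\Gamma\cap B$ towards $\partial B$, across the side that does not contain $K^+$. This gives a smooth path in $\mathcal C$, avoiding $K^+$, from $\Gamma$ to a curve that misses $\overline{B'}$. The plane of the final curve misses $C^+$, by (F3).

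By (1), all intersections of the planes along the path with $C^+$ lie in one compact set. So the set of times at which an intersection occurs is closed. It is also open, because two distinct minimal surfaces that meet must cross, by the maximum principle. Hence it is empty. The same argument applies to $C^-$.

*Linking.* Close up $a^\pm$ with the meridian of $C^\pm$ that joins its endpoints, and push the arcs $a^\pm$ slightly into $\mathbb H^3$. This gives loops $\alpha^\pm$. By Lemma 4(1), they lie in different components of $\mathbb H^3\setminus P(\Gamma)$.

The loop $\alpha^+$ passes over $\alpha^-$ at $q^+$ and under it at $q^-$. So their linking number is $\pm1$. But $P(\Gamma)$ is a plane, so by Mayer–Vietoris both components of its complement have $H_1=0$. The linking number must then be $0$, a contradiction. ∎

## 8. Proof of Theorem D

The curve $\Gamma^a$ bounds a helicoid, which is unstable for large $a$ (Mori; see [W]). We construct a minimizing plane through one ruling of this helicoid and show that the screw motion moves it.

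Fix $a>\Lambda_0$, and let $T_\tau$ be the flow of §2. On $\mathbb C\setminus\{0\}$ use the coordinates
$$\xi=e^{(1+ia)t+i\theta},\qquad (t,\theta)\in\mathbb R\times\mathbb R/2\pi\mathbb Z.$$
The flow translates $t$ and preserves $\Gamma^a$. The two components of the complement of $\Gamma^a$ are $\Omega^\pm=\{\pm\sin\theta>0\}$.

Let $\ell$ be the geodesic with endpoints $\pm1$; it passes through $o$. Let $\iota$ be the half-turn about $\ell$. At infinity, $\iota$ acts by $\xi\mapsto1/\xi$, that is, by $(t,\theta)\mapsto(-t,-\theta)$. It exchanges $\Omega^+$ and $\Omega^-$, and $\iota T_\tau=T_{-\tau}\iota$.

*Step 1: approximation.* By Lemma 1, the curve $\{t=k\sin\theta\}$ bounds a unique least area plane $P_k$, and $P_k$ meets each orbit once. The curve is $\iota$-invariant, so $P_k$ is too.

If $p\in\ell$ and $T_\tau p\in P_k$, then $T_{-\tau}p=\iota T_\tau p\in P_k$. This forces $\tau=0$. Hence $\ell\subset P_k$.

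The minimal surfaces $T_\tau P_k$ foliate $\mathbb H^3$, so their unit normal field is a calibration. Thus $P_k$ is an area-minimizing boundary. By compactness and regularity for minimizing boundaries in dimension three [Si], a subsequence converges smoothly, with multiplicity one, to a properly embedded area-minimizing surface.

Let $P$ be the component of the limit that contains $\ell$. It is $\iota$-invariant.

*Step 2: $P$ is a least area plane.* Any loop in $P$ lies in an open hyperbolic ball $B$, and is approximated by loops in $P_k\cap B$. By the convex hull property, each subdisk of $P_k$ with boundary in $B$ lies in $B$. So the components of $P_k\cap B$ are simply connected.

The approximating loops therefore contract in $P_k\cap B$. For large $k$, these contractions project to $P$. So $P$ is simply connected, noncompact and area-minimizing.

*Step 3: the asymptotic boundary of $P$ is $\Gamma^a$.* Every compact subset of $\Omega^+\cup\Omega^-$ misses $\{t=k\sin\theta\}$ for large $k$. By (F3), $P$ has no limit points in $\Omega^\pm$. So each of $\Omega^+$ and $\Omega^-$ is adjacent to just one of the two components of $\mathbb H^3\setminus P$.

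The half-turn $\iota$ reverses the normal of $P$ along $\ell$, so it exchanges these two components. It also exchanges $\Omega^+$ and $\Omega^-$. Hence $\Omega^+$ and $\Omega^-$ are adjacent to different components. Every point of $\Gamma^a$ is then a limit point of both components, and therefore of $P$.

*Step 4: the flow moves $P$.* The Jacobi field of the flow is positive on each $P_k$, so it is nonnegative on $P$.

Suppose it vanishes identically. Then $P$ is invariant, so it contains the $z$-axis and all the geodesics $T_\tau\ell$. Along the $z$-axis, its tangent plane turns with angular speed $a$ relative to parallel transport. So $|A|\ge a>\Lambda_0$ there, contradicting (F4).

Hence $P$ is everywhere transverse to the flow. If an orbit met $P$ twice, it would meet $P_k$ twice for large $k$, which is impossible. So $(\tau,p)\mapsto T_\tau p$ is an injective local diffeomorphism $\mathbb R\times P\to\mathbb H^3$.

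The least area planes $T_\tau P$ therefore foliate an open set, and each is bounded by $T_\tau\Gamma^a=\Gamma^a$. ∎
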